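\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktoc=page]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator*{\Res}{Res}
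\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lma}{Lemma}[section]
\newtheorem{coro}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{theorem}[lma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lma]{Definition}
\newtheorem{remark}[lma]{Remark}
\newtheorem{example}[lma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Open mirror symmetry beyond the fixed locus]{All genus open mirror symmetry for footballs beyond the fixed locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an all genus descendant mirror theorem for open Gromov-Witten invariants of footballs that include the contributions of boundary nodes. The sum over all boundary circles is computed by the Chekhov-Eynard-Orantin recursion on one curve, obtained by adding poles to the superpotential. The theorem contains the fixed-locus theorem of Lan, Yu and Zong, holds in the non-equivariant limit, and extends to the elliptic curve.
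\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Topological recursion in the closed string sector}
The Chekhov-Eynard-Orantin (CEO) recursion \cite{EO07} attaches multidifferentials $\omega_{g,k}$ to a spectral curve. It provides the higher genus B-model of toric Calabi-Yau 3-orbifolds \cite{BKMP,FLZ20,FLYZ}, and also that of some compact curves. For the stationary invariants of $\bP^1$ this was conjectured by Norbury and Scott \cite{NS} and proved in \cite{DOSS}. Fang, Liu and Zong \cite{FLZ17} identified the equivariant descendant invariants of $\bP^1$ with oscillatory integrals of $\omega_{g,k}$. Their theorem was extended to weighted projective lines by Tang \cite{Tang} and to the footballs $\cF(m,r)$ by Lan (see \cite[Section 1.1]{LYZ}).

\subsubsection{Open invariants via the fixed locus}
Let $L$ be the equator of $\cF(m,r)$ and let $\bp$ be the equivariant parameter of the rotation. Yu and Zong \cite{YZ} for $\bP^1$, and Lan, Yu and Zong \cite{LYZ} for all footballs, proved that the expansion of $\omega_{g,k}$ in $X=e^{-x/\bp}$ generates open invariants of $(\cF(m,r),L)$. These invariants are defined by integration over the fixed locus. Since the moduli space has a boundary, they are only one part of a localization formula. They have poles at $\bp=0$: the double cover of a hemisphere of $\bP^1$ already contributes $1/2\bp$.

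\subsubsection{Open invariants with boundary nodes}
Buryak, Netser Zernik, Pandharipande and Tessler \cite{BNPT} defined the disk invariants of $(\bP^1,\bR\bP^1)$ by coherent boundary conditions. They computed them as a sum over trees whose vertices are fixed-locus invariants and whose edges are boundary nodes, and they proposed a graph sum in every genus. The mirror theorem for that graph sum is \cite[Theorem 6.9]{YZ}, where the B-model potential is itself defined as a graph sum of CEO invariants. For footballs, the corrected invariants and their mirror symmetry are left as an expectation in \cite[Section 1.1.3]{LYZ}.

We show that the corrected invariants of any football are computed by a single CEO recursion, with no graph sum on the B-model side. The boundary circles are absorbed into the spectral curve, where they appear as poles of the superpotential.

\subsection{Main Results}
Let $e_h$, for $h\in\{-m,\dots,-1,1,\dots,r\}$, be the twisted classes and point classes supported at the two poles of $\cF(m,r)$. They form a basis of the equivariant Chen-Ruan cohomology when $\bp\ne0$. In Section \ref{sec:coh} we define the \emph{coherent} invariants $\lla\cdots\rra^{\coh}_{g,\vec\mu}$, of genus $g$ and winding numbers $\vec\mu\in(\bZ_{\neq0})^n$, by a sum over boundary nodes modelled on \cite{BNPT}. They depend on a twisted class $\bt$ and a Novikov variable $Q$.

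The superpotential is
\[
W(Y)=\sum_{j=1}^{r}q_jY^j+\sum_{j=1}^{m}q_{-j}(Q/Y)^j,\qquad q_r=q_{-m}=1 .
\]
Let $\Phi(Y)$ be any rational function which is regular at $0$ and $\infty$. We consider the curve
\begin{equation}\label{eq:curve}
x=W(Y)+\Phi(Y)-\bp\log Y,\qquad y=\log Y,
\end{equation}
and the boundary weights
\begin{equation}\label{eq:s}
s_\mu=\sum_{\beta\in\bC^*}\Res_{Y=\beta}Y^\mu\,\Phi\,dy,\qquad\mu\in\bZ_{\neq0}.
\end{equation}
For instance, $\Phi=\sum_a\epsilon_a\beta_a/(Y-\beta_a)$ gives $s_\mu=\sum_a\epsilon_a\beta_a^\mu$, the weight of stacks of branes on $L$ with holonomies $\beta_a$. Let $\cI_h$ be the normalized integral against $e^{x/z}$ over Hankel contours near $Y=\infty$ if $h>0$, and near $Y=0$ if $h<0$ (see Section \ref{sec:Bpot}).

\begin{theorem}[see also Theorem \ref{thm:main}]\label{thm:intro}
Let $\omega_{g,k}$ be the CEO invariants of \eqref{eq:curve}, where $k\ge1$ and $2g-2+k>0$. Under the mirror map $\bt=\tau(\bq)$, for every $Q\neq0$, every $\Phi$ and every $\bp\in\bC$, including $\bp=0$,
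\[
\cI_{h_1}\otimes\dots\otimes\cI_{h_k}(\omega_{g,k})
=\sum_{n\ge0}\ \sum_{\vec\mu\in(\bZ_{\neq0})^n}\frac{s_{\mu_1}\cdots s_{\mu_n}}{n!}
\Big\langle\!\!\Big\langle\frac{e_{h_1}}{z_1-\psi},\dots,\frac{e_{h_k}}{z_k-\psi}\Big\rangle\!\!\Big\rangle^{\coh}_{g,\vec\mu}.
\]
\end{theorem}

Each coefficient in the $z_i^{-1}$ is a polynomial in finitely many $s_\mu$, and these can be prescribed freely. So the theorem determines every individual invariant. Theorem \ref{thm:main} also covers the two unstable cases, and Corollary \ref{cor:primary} covers $k=0$. The term $n=0$ is the closed descendant mirror theorem, and its value at $z_i=\bp/\mu_i$ is the main theorem of \cite{LYZ} (Remark \ref{rmk:LYZ}). We do not use either of these results. At $\bp=0$ we obtain an open version of the Norbury-Scott expansion (Corollary \ref{cor:NS}).

The first step of the proof gives the graph sum a geometric meaning.

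\begin{theorem}[see also Theorem \ref{thm:rel}]\label{thm:intro-rel}
The coherent invariants equal finite sums of equivariant integrals over proper moduli spaces of relative stable maps to the two halves of $\cF(m,r)$. In particular they are polynomials in $\bp$, and they vanish when the degree of the insertions is less than the virtual dimension.
\end{theorem}

The description by relative maps does not need fixed points, so we use it to define the open invariants of an elliptic curve $E$. Footballs and elliptic curves are all the compact effective orbifold curves with a nontrivial circle action.

\begin{theorem}[see also Theorem \ref{thm:elliptic}]
Let $L\subset E$ be an orbit of a circle of translations. The stationary open invariants of $(E,L)$, summed over all boundary circles, are the integrals of $e^{\sum x_i/z_i}\omega_{g,k}$ over the $A$-cycle of $\bC^*/Q^{\bZ}$. Here $y=\log Y$, and $x$ is the elliptic function whose polar part encodes the boundary weights.
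\end{theorem}

Three comments delimit these results. First, our invariants are defined by the graph sum of Definition \ref{def:coh}, or equivalently by relative maps. For disks in $\bP^1$ they are the geometric invariants of \cite{BNPT}. We do not construct coherent forms on moduli spaces of bordered maps in the other cases, and in higher genus all statements refer to the weights written in Definition \ref{def:coh}. Second, winding numbers are nonzero, as in \cite{LYZ}. Third, at $\bp=0$ the $e_h$ do not span the unit class, so descendants of the unit are covered only for $\bp\ne0$.

Several ideas in the proof come from earlier work. Relative maps were used to model open invariants by Li and Song \cite{LS}. Evaluating descendants at the weights of disks and then interpolating is the method of Okounkov and Pandharipande \cite{OPb}, carried out for orbifolds by Johnson \cite{Joh}. The Casimir argument of Lemma \ref{lma:casimir} is borrowed from the theory of the heat kernel on the unitary group \cite{Levy,Dah}. The B-model input is the $x$-$y$ swap formula of \cite{ABDKS24}, whose Laplace transform was applied to the closed theory of $\bP^1$ by Hock \cite{Hock}. The principle that branes add poles to a mirror curve comes from physics \cite{ADKMV}.

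\section{Equivariant closed Gromov-Witten theory of $\cF(m,r)$}

\subsection{Equivariant cohomology}
The football $\cF(m,r)$ is $\bP^1$ with orbifold points $p_+$ and $p_-$ of orders $r_+=r$ and $r_-=m$. The circle acts with tangent weights $\pm\bp/r_\pm$ at $p_\pm$. For $0<h<r_\pm$, let $\one_{\pm h}$ be the unit of the twisted sector of age $h/r_\pm$ at $p_\pm$, so that $(\one_{\pm h},\one_{\pm(r_\pm-h)})=1/r_\pm$. Put
\[
e_{\pm h}=r_\pm\one_{\pm h}\quad(0<h<r_\pm),\qquad
\bt=\sum_{\pm}\sum_{0<h<r_\pm}t^{\pm h}\one_{\pm h}.
\]
Let $e_{\pm r_\pm}$ be the untwisted class which restricts to $\pm\bp$ at $p_\pm$ and to $0$ at $p_\mp$. It is a lift of the class of a point. Whenever an index $h$ is given, $\pm$ denotes its sign and $\rho$ denotes $r_\pm$. The Chen-Ruan degree of $e_h$ is then $|h|/\rho$.

\subsection{Descendants and disk classes}
We write $\langle\cdots\rangle_{g,d}$ for the connected equivariant invariants of degree $d$, normalized as in \cite[Section 2.3]{LYZ}. The class $\psi$ is the cotangent class of the coarse curve. The unstable invariants are
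\begin{equation}\label{eq:unstable}
\begin{gathered}
\Big\langle\frac{a}{z-\psi}\Big\rangle_{0,0}=z\,(\one,a),\qquad
\Big\langle\frac{a}{z-\psi},b\Big\rangle_{0,0}=(a,b),\\
\Big\langle\frac{a}{z-\psi},\frac{b}{z'-\psi}\Big\rangle_{0,0}=\frac{(a,b)}{z+z'}.
\end{gathered}
\end{equation}
Throughout the paper we fix indices $h_1,\dots,h_k$ and put
\[
\gamma_i=\frac{e_{h_i}}{z_i-\psi},\qquad u_i=\frac1{z_i},\qquad \gamma_I=(\gamma_i)_{i\in I}.
\]

For $\mu\in\bZ_{\neq0}$ of sign $\pm$, let $h(\mu)$ be the index of the same sign such that $r_\pm$ divides $\mu+h(\mu)$. The disk class of winding $\mu$ is
\begin{equation}\label{eq:disk}
\sD_\mu=\frac{\kappa(\mu)}{\mu}\,\frac{e_{h(\mu)}}{\bp/\mu-\psi},\qquad
\kappa(\mu)=\frac{(\mu/\bp)^{\lfloor|\mu|/r_\pm\rfloor}}{\lfloor|\mu|/r_\pm\rfloor!}.
\end{equation}

\section{Equivariant open Gromov-Witten theory of $(\cF(m,r),L)$}

\subsection{Fixed-locus invariants}
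A bordered map has degrees $d_\pm$ over the two hemispheres and winding numbers $\mu_1,\dots,\mu_n$, with $d_+-d_-=\sum\mu_j$. Its genus is that of the surface obtained by capping the boundary circles. In the notation \eqref{eq:disk}, the open/descendant correspondence \cite[Theorem 3.6]{LYZ} says that the fixed-locus invariants are
\[
\lla\gamma_I\rra^{\fix}_{g,\vec\mu}=\sum_{d,l\ge0}\frac{Q^{d_-}}{l!}
\langle\gamma_I,\bt^l,\sD_{\mu_1},\dots,\sD_{\mu_n}\rangle_{g,d},
\qquad d_-=d+\sum_{\mu_j<0}|\mu_j| .
\]
The reader may take this as their definition. For $n=0$ they are the closed invariants.

Introduce variables $P_\mu$, and variables $\eta_i$ with $\eta_i^2=0$. Write $P_{\vec\mu}=\prod_j P_{\mu_j}$ and $\eta_I=\prod_{i\in I}\eta_i$. The disconnected generating function is
\begin{equation}\label{eq:Z}
Z^{\fix}=\exp\sum_{g,n,I}\ \sum_{\vec\mu\in(\bZ_{\neq0})^n}
\frac{\hbar^{2g-2+n+|I|}}{n!}\,\lla\gamma_I\rra^{\fix}_{g,\vec\mu}\,\eta_IP_{\vec\mu}.
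\end{equation}
Here and in all similar series, we omit the closed terms of degree zero with $I=\emptyset$, and we keep the terms \eqref{eq:unstable}. By localization, the coefficients are rational functions of the $z_i$. Descendant invariants are read off by expanding in the $u_i$.

\subsection{The sum over boundary nodes}\label{sec:coh}
Identify $L$ with $\bR/\bZ$. The boundary of a possibly disconnected fixed map with winding numbers $\vec\nu$ is an oriented $1$-manifold which covers $L$. A \emph{chord} over $\theta\in L$ is an unordered pair of distinct boundary points over $\theta$. Its sign is $+1$ if the two branches run along $L$ in the same direction, and $-1$ otherwise.

Identifying the ends of a chord creates a boundary node. Smoothing this node lowers the Euler characteristic by one, and it reconnects the two branches in the other way compatible with their orientations. Define a linear operator $\sC_j$ by
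\[
\sC_j(P_{\vec\nu})=\int_{L^j}\ \sum_{\text{chords over }\theta_1,\dots,\theta_j}(\text{product of the signs})\,P_{\vec\mu}\ d\theta_1\cdots d\theta_j .
\]
One chord is chosen over each $\theta_i$, and $\vec\mu$ lists the winding numbers after all $j$ nodes are smoothed. Some of them may be zero.

\begin{defn}\label{def:coh}
Let
\[
Z^{\coh}=\sum_{j\ge0}\frac1{j!}\Big(-\frac{\hbar}{\bp}\Big)^j\,\sC_jZ^{\fix}\Big|_{P_0=0}.
\]
The coherent invariants $\lla\gamma_I\rra^{\coh}_{g,\vec\mu}$ are defined from $Z^{\coh}$ by the formula \eqref{eq:Z}. The A-model potential is
\[
F_{g,k}=\sum_{n\ge0}\sum_{\vec\mu}\frac{s_{\mu_1}\cdots s_{\mu_n}}{n!}\lla\gamma_1,\dots,\gamma_k\rra^{\coh}_{g,\vec\mu}
=[\hbar^{2g-2+k}\eta_1\cdots\eta_k]\log Z^{\coh}\big|_{P=s/\hbar}.
\]
\end{defn}

The weights are multiplicative, so the logarithm selects the configurations whose smoothing is connected. If the smoothing is a disk, the configuration is a tree $T$ of fixed disks with winding numbers $\nu_v$, and its weight is
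\[
\frac{1}{|\Aut\, T|}\Big(-\frac1\bp\Big)^{|E(T)|}\prod_v\nu_v^{\mathrm{val}(v)} .
\]
For $m=r=1$ this is the localization formula of \cite{BNPT} for disks with $d_+\ne d_-$; their parameter $2u$ is our $\bp$.

\begin{lma}\label{lma:casimir}
Modulo $P_0$ we have $\sC_j=\cD^j$, where $\partial_a=\partial/\partial P_a$ and
\[
\cD=\frac12\sum_{a,b,a+b\ne0}ab\,P_{a+b}\,\partial_a\partial_b+\frac12\sum_{ab>0}|a+b|\,P_aP_b\,\partial_{a+b}.
\]
\end{lma}

\begin{proof}
The chords joining two circles of windings $a$ and $b$ have total signed measure $ab$, and each one merges the circles. A chord with both ends on one circle splits it into two circles whose windings have the same sign. Counting such pairs of points gives the second sum. This proves the case $j=1$.

For general $j$, substitute $P_\mu=\tr U^\mu$ with $U\in GL_N$, so that $P_0=N$. Given $\vec\nu$, put $\|\nu\|=\sum|\nu_i|$. Let $M$ be the tensor product with one factor for each of the $\|\nu\|$ boundary points over $0\in L$. The factor is $\bC^N$ or its dual according to the direction of the branch. If $\sigma$ is the monodromy permutation of the factors, then $P_{\vec\nu}=\tr_M(\sigma U)$.

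Let $\Omega_{ii'}=\sum_{a,b}E_{ab}^{(i)}E_{ba}^{(i')}$, where the $E_{ab}\in\mathfrak{gl}_N$ are the matrix units. On two factors of the same type, $\Omega_{ii'}$ is the transposition. On two factors of opposite type, it is minus the composite of evaluation and coevaluation. In both cases it is the smoothing of a chord multiplied by its sign. Hence
\[
\sC_j(P_{\vec\nu})=\tr_M(\sigma U\Omega^j),\qquad\Omega=\sum_{i<i'}\Omega_{ii'}.
\]
The Casimir element $\Delta=\frac12\sum E_{ab}E_{ba}$ acts on $M$ by $\Omega+N\|\nu\|/2$. Viewing $\Delta$ as an invariant differential operator in $U$, we get
\[
\sC_j(P_{\vec\nu})=(\Delta-N\|\nu\|/2)^jP_{\vec\nu}.
\]
The case $j=1$ shows that $\Delta$ acts on polynomials in the traces as the $\bC[P_0]$-linear operator $\sC_1+\frac12P_0\sum_\mu|\mu|P_\mu\partial_\mu$. Any finite set of traces $\tr U^\mu$ with $\mu\neq0$ is algebraically independent for all large $N$. So the last display is an identity in $\bC[P_\mu:\mu\in\bZ]$ with $N$ replaced by $P_0$. Setting $P_0=0$ gives the lemma.
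\end{proof}

\subsection{Invariants via relative stable maps}
Collapsing the boundary of a hemisphere to a point $\infty$ gives the orbifold line $\bP^1[r_\pm]$. For a partition $\nu$, let $R_\pm(\nu)$ be the generating series of disconnected equivariant invariants of $\bP^1[r_\pm]$ relative to $\infty$, with labelled contact points of orders $\nu_i$. The insertions are those $\gamma_i$ and those summands of $\bt$ which are supported at $p_\pm$. A connected component with $n$ contact points and insertions $\gamma_I,\bt^l$ has weight $\hbar^{2g-2+n+|I|}\eta_I/l!$.

A bordered map which is unramified over $L$ can be cut along the preimage of $L$. This produces two relative maps, with profiles $\nu\cup\lambda^+$ and $\nu\cup\lambda^-$. The partition $\nu$ records the interior circles, and $\lambda^\pm$ record the boundary circles. Accordingly we define
\begin{equation}\label{eq:Zrel}
Z^{\rel}=\sum_{\nu,\lambda^+,\lambda^-}
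\frac{(-1)^{\ell(\lambda^-)}\,Q^{|\nu|+|\lambda^-|}\prod_i\nu_i}{|\Aut\,\nu|\,|\Aut\,\lambda^+|\,|\Aut\,\lambda^-|}\,
R_+(\nu\cup\lambda^+)\,R_-(\nu\cup\lambda^-)\,P_{\lambda^+}P_{-\lambda^-}.
\end{equation}
The factor $\prod\nu_i$ counts the ways to reglue. The sign is the orientation convention of \cite{BNPT,LYZ}, which is visible in the factor $1/\mu$ of \eqref{eq:disk}.

\subsection{Operator formalism}
We use the charge zero Fock space, with $[\alpha_a,\alpha_b]=a\delta_{a+b,0}$ and $\alpha_a|0\rangle=0$ for $a>0$. Put $|\nu\rangle=\prod_i(\alpha_{-\nu_i}/\nu_i)|0\rangle$. The identity operator is $\sum_\nu\frac{\prod\nu_i}{|\Aut\,\nu|}|\nu\rangle\langle\nu|$. With $\varsigma(v)=e^{v/2}-e^{-v/2}$, define
\begin{gather*}
\sH=\sum_{a>0}\alpha_{-a}\alpha_a,\qquad
\sK=\frac12\sum_{a,b>0}(\alpha_{-a}\alpha_{-b}\alpha_{a+b}+\alpha_{-a-b}\alpha_a\alpha_b),\\
\sB=\exp\Big(\sum_{a>0}\frac{P_a}{a}\alpha_{-a}\Big)\exp\Big(-\sum_{a>0}\frac{P_{-a}}{a}\alpha_{a}\Big),\\
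\cE(v,Y)=\frac1{\varsigma(v)}\exp\Big(\sum_{a>0}\frac{\varsigma(av)}{a}Y^a\alpha_{-a}\Big)\exp\Big(\sum_{a>0}\frac{\varsigma(av)}{a}Y^{-a}\alpha_{a}\Big).
\end{gather*}
The matrix element $\langle\lambda|\sK^j|\nu\rangle$ is the disconnected double Hurwitz number with labelled parts and $j$ simple branch points. By the boson-fermion correspondence, $[Y^a]\cE(v,Y)$ is the operator $\cE_{-a}(v)$ of \cite{OPa,OPb}, and
\begin{equation}\label{eq:conj}
e^{\epsilon\sK}\alpha_{-a}e^{-\epsilon\sK}=[Y^a]\,\cE(\epsilon a,Y),\qquad a\ne0 .
\end{equation}
Indeed, in terms of fermions $\sK=\sum_j\frac{j^2}2E_{jj}$, $\alpha_{-a}=\sum_jE_{j+a,j}$ and $\cE_{-a}(v)=\sum_je^{v(j+a/2)}E_{j+a,j}$, with $j\in\bZ+\frac12$.

Define vectors by $\langle R_+|\nu\rangle=R_+(\nu)$ and $\langle\nu|R_-\rangle=R_-(\nu)$. Define $\langle V_+|$ and $|V_-\rangle$ in the same way from the degree zero invariants of $\cF(m,r)$, replacing a contact point of order $a$ by the insertion $\pm\sD_{\pm a}$. These are the vertex terms of the localization formula. A superscript $0$ will mean that all $\eta_i$ are set to zero.

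\begin{prop}\label{prop:loc}
We have
\begin{gather}
Z^{\fix}=\langle V_+|\,\sB\,Q^{\sH}|V_-\rangle,\qquad Z^{\rel}=\langle R_+|\,\sB\,Q^{\sH}|R_-\rangle,\label{eq:fock}\\
\langle R_+|=\langle V_+|\,e^{-\hbar\sK/\bp},\qquad |R_-\rangle=e^{\hbar\sK/\bp}|V_-\rangle.\label{eq:RV}
\end{gather}
\end{prop}

\begin{proof}
Inserting the identity operator between the two factors of $\sB$ turns the second formula of \eqref{eq:fock} into \eqref{eq:Zrel}. In the localization formula \cite[Proposition 3.3]{LYZ}, an edge of degree $a$ contributes the insertion $a\,\sD_a\otimes(-\sD_{-a})$ to its two vertices, and a disk of winding $\mu$ contributes $\sD_\mu$. So $Z^{\fix}$ is the sum \eqref{eq:Zrel} with $V_\pm$ in place of $R_\pm$.

For \eqref{eq:RV} we apply relative virtual localization \cite{GV} to $\bP^1[r_\pm]$, as in \cite[Section 2]{JPT}. The tangent weight at $\infty$ is $\mp\bp$. All insertions vanish at $\infty$, so only fixed loci with every marking over $p_\pm$ contribute. The loci with unexpanded target give $V_\pm(\nu)$. The others give
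\[
\sum_{\lambda}\sum_{j\ge1}V_\pm(\lambda)\,\frac{\prod\lambda_i}{|\Aut\,\lambda|}\,\hbar^j\int_{[\overline{M}^{\sim}_j(\lambda,\nu)]^{\mathrm{vir}}}\frac1{\mp\bp-\Psi}.
\]
Here $\overline{M}^{\sim}_j(\lambda,\nu)$ is the space of disconnected rubber maps with labelled contact points and branch divisor of degree $j$, and $\Psi$ is the cotangent class of the target. This space has virtual dimension $j-1$, and $\int\Psi^{j-1}=\langle\lambda|\sK^j|\nu\rangle/j!$ by \cite[Section 5]{LLZ}. The sum over $j\geq 0$ is therefore the operator $e^{\mp\hbar\sK/\bp}$.
\end{proof}

\subsection{Identification of the two definitions}

\begin{theorem}\label{thm:rel}
We have $Z^{\coh}=Z^{\rel}$. The coherent invariant of genus $g$ and degree $(d_+,d_-)$, with $n$ boundary circles and insertions $e_{h_1}\psi^{a_1},\dots,e_{h_k}\psi^{a_k}$, is a homogeneous polynomial in $\bp$ of degree
\begin{equation}\label{eq:dim}
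\sum_{i=1}^k\Big(a_i+\frac{|h_i|}{\rho_i}\Big)-\Big(2g-2+n+k+\frac{d_+}r+\frac{d_-}m\Big).
\end{equation}
In particular it vanishes if this number is negative.
\end{theorem}

\begin{proof}
For $a>0$ we have $\alpha_a\sB=\sB(\alpha_a+P_a)$ and $\sB\alpha_{-a}=(\alpha_{-a}-P_{-a})\sB$. Use these relations to put $\sK\sB$ and $\sB\sK$ in normal order. The result is
\[
[\sK,\sB]=\frac12\sum_{a,b,a+b\neq0}P_{a+b}\,{:}\alpha_{-a}\alpha_{-b}\sB{:}
+\frac12\sum_{ab>0}\sgn(a)P_aP_b\,{:}\alpha_{-a-b}\sB{:}\,.
\]
Since ${:}\alpha_{-a}\sB{:}=a\,\partial_a\sB$ for all $a\ne0$, this says $[\sK,\sB]=\cD\sB$. Hence $e^{-\hbar\sK/\bp}\,\sB\,e^{\hbar\sK/\bp}=e^{-\hbar\cD/\bp}\sB$. The operators $\sK$ and $\sH$ commute, so Proposition \ref{prop:loc} and Lemma \ref{lma:casimir} give
\[
Z^{\rel}=e^{-\hbar\cD/\bp}Z^{\fix}=Z^{\coh}.
\]

The relative moduli spaces are proper, so their invariants are polynomials in $\bp$. A connected space of maps to $\bP^1[\rho]$ with $l$ markings has virtual dimension
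\begin{equation}\label{eq:vdim}
2g-2+\ell(\nu)+l+|\nu|/\rho-\textstyle\sum\text{ages};
\end{equation}
see \cite[Section 1.1]{JPT}. The quantity $2g-2+\ell(\nu)$ is additive under gluing along circles, and \eqref{eq:dim} follows.
\end{proof}

Each insertion of $\bt$ lowers \eqref{eq:dim} by at least $1/\max(m,r)$. So, apart from the terms \eqref{eq:unstable}, $F_{g,k}$ is a power series in the $u_i$ whose coefficients are polynomials in $\bp,\bt,Q$ and the $s_\mu$.

\begin{prop}\label{prop:primary}
There are polynomials $q_{\pm j}(\bt)$, $1\le j\le r_\pm$, with $q_{\pm r_\pm}=1$ and $q_{\pm j}(0)=0$ for $j<r_\pm$, such that
\[
\langle R^0_+|=\langle0|\exp\Big(\sum_{j=1}^r\frac{q_j\alpha_j}{j\hbar}\Big),\qquad
|R^0_-\rangle=\exp\Big(\sum_{j=1}^m\frac{q_{-j}\alpha_{-j}}{j\hbar}\Big)|0\rangle .
\]
\end{prop}

\begin{proof}
When all insertions are twisted units, the integrand has degree zero. By properness the invariant vanishes if \eqref{eq:vdim} is positive. All ages are less than $1$, so \eqref{eq:vdim} is an integer greater than $2g-2+\ell(\nu)\ge-1$. A nonzero connected invariant therefore has $g=0$, $\nu=(j)$ and $j/\rho+\sum(1-\text{age})=1$. In particular $j\le\rho$, the number of markings is bounded, and there is no marking exactly when $j=\rho$. In that case the only map is the Galois cover of degree $\rho$, which contributes $1/\rho$. Let $q_{\pm j}/j$ be the generating series of the connected invariants with $\nu=(j)$, and exponentiate.
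\end{proof}

From now on the coefficients of $W$ are these $q_j(\bt)$. We invert the map $\bt\mapsto\bq(\bt)$ in Theorem \ref{thm:main}. Substituting Proposition \ref{prop:primary} in \eqref{eq:fock} settles the case $k=0$.

\begin{coro}\label{cor:primary}
For $n\ge1$, the series $\lla\ \rra^{\coh}_{g,\vec\mu}$ vanishes unless $(g,n)=(0,1)$, and $\sum_\mu\mu\,\lla\ \rra^{\coh}_{0,\mu}Y^\mu=W(Y)$.
\end{coro}

\section{Mirror curve and topological recursion}

\subsection{The deformed mirror curve}
Consider the curve \eqref{eq:curve} with $Q\neq0$, and let $B=dY_1dY_2/(Y_1-Y_2)^2$. We use the coordinate $w=Y$ near $Y=\infty$ (the sign $+$), and $w=Q/Y$ near $Y=0$ (the sign $-$). Thus $dy=\pm dw/w$. By \eqref{eq:s}, near $w=\infty$ the function $x$ differs by a constant from
\[
\tilde x=w^{\rho}\mp\bp\log w+x^\pm(w),
\]
where
\begin{equation}\label{eq:xpm}
\begin{aligned}
x^+(w)&=\sum_{0<j<r}q_jw^j+\sum_{0<j\le m}q_{-j}Q^jw^{-j}+\sum_{j>0}s_jw^{-j},\\
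x^-(w)&=\sum_{0<j<m}q_{-j}w^j+\sum_{0<j\le r}q_{j}Q^jw^{-j}-\sum_{j>0}s_{-j}Q^jw^{-j}.
\end{aligned}
\end{equation}

Suppose first that $dx$ has simple zeros. We normalize the CEO recursion as in \cite[Section 4.2]{LYZ}: $\omega_{0,1}=0$, $\omega_{0,2}=B$, and the recursion kernel is
\[
\frac{\int_{Y}^{\hat Y}B(Y_k,\cdot)}{2(y(Y)-y(\hat Y))\,dx(Y)},
\]
where $\hat Y$ is the local conjugate of $Y$. Residues are taken at all zeros of $dx$, including those created by $\Phi$.

\subsection{A closed formula for $\omega_{g,k}$}
Write $B=b(y_1-y_2)\,dy_1dy_2$ and $x_i=x(Y_i)$. Put
\[
\nabla\theta=-d\Big(\frac{\theta}{dx}\Big),\qquad
\sS_i=\frac{\varsigma(\hbar u_i\partial_{y_i})}{\partial_{y_i}},\qquad
\Delta_{ij}=\sS_i\sS_j\,b(y_i-y_j)\quad(i\ne j).
\]
Let $\Delta_{ii}$ be the value of $\sS_i\sS_j\big(b(y_i-y_j)-(y_i-y_j)^{-2}\big)$ at $(y_j,u_j)=(y_i,u_i)$. Define
\begin{equation}\label{eq:Theta}
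\Theta_{g,k}=[\hbar^{2g-2+k}]\prod_{i=1}^k\frac{dy_i}{\hbar u_i}\exp\Big(\frac{\sS_ix_i}{\hbar}-u_ix_i+\frac{\Delta_{ii}}2\Big)\sum_\Gamma\prod_{\{i,j\}\in\Gamma}(e^{\Delta_{ij}}-1),
\end{equation}
where $\Gamma$ runs over the connected simple graphs on $\{1,\dots,k\}$. We have $\Theta_{0,1}=dy/u$ and $\Theta_{0,2}=B$. In the stable range $\Theta_{g,k}$ is a polynomial in the $u_i$. On the rational curve $b(y)=\varsigma(y)^{-2}$, which gives $e^{\Delta_{ii}/2}/\hbar u_i=1/\varsigma(\hbar u_i)$.

The next statement is the case of the $x$-$y$ swap formula in which the dual recursion is trivial. We have changed the sign of the $u_i$ in the cited formula. See also \cite[Section 3]{ABDKS25}, where periods of $dy$ are allowed explicitly.

\begin{theorem}[{\cite[Theorem 2.8, Remarks 2.13 and 2.14]{ABDKS24}}]\label{thm:swap}
Let the spectral curve be $\bP^1$ or $\bC^*/Q^{\bZ}$, with $y=\log Y$ and the $A$-normalized kernel $B$. Suppose that $dx$ is meromorphic with simple zeros, has a pole at each pole of $dy$, and has no residues elsewhere. Then for $2g-2+k>0$,
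\begin{equation}\label{eq:swap}
\omega_{g,k}=\sum_{j_1,\dots,j_k\ge0}\nabla_1^{j_1}\cdots\nabla_k^{j_k}\,[u_1^{j_1}\cdots u_k^{j_k}]\,\Theta_{g,k}.
\end{equation}
\end{theorem}

For the curve \eqref{eq:curve}, the zeros of $dx$ are simple for all but finitely many $\bp$. For the remaining values we define $\omega_{g,k}$ as the limit in $\bp$, which exists by \eqref{eq:swap}. In all cases the stable $\omega_{g,k}$ is holomorphic away from the zeros of $dx$.

\begin{lma}\label{lma:diag}
Let $b(y)=\varsigma(y)^{-2}$. The right side of \eqref{eq:swap} has no pole along $Y_i=Y_j$ when $x_1,\dots,x_k$ are arbitrary functions, provided that $x_i$ and $x_j$ are the same function.
\end{lma}

\begin{proof}
Each coefficient of the polar part is a universal polynomial in $1/\partial_yx$ and finitely many derivatives of $x$ at $k-1$ distinct points of $\bC^*$. It vanishes for every curve \eqref{eq:curve}. These derivatives can be given arbitrary values by a suitable choice of $\Phi$, so the polynomial is zero.
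\end{proof}

The same is true of $(\nabla_1+\nabla_2)B$, because $\nabla_1+\nabla_2$ annihilates the singular part $dx_1dx_2/(x_1-x_2)^2$.

\subsection{B-model potentials}\label{sec:Bpot}
Fix an index $h$, and put $u=1/z$ and
\[
c=\frac{|h|\pm\bp u}{\rho}.
\]
Let $\cH_l$ be a path in the plane of $\log w$ from $+\infty+(2l-1)\pi\mathrm{i}/\rho$ to $+\infty+(2l+1)\pi\mathrm{i}/\rho$, along which $|w|$ is large. Let $\theta=f\,dy$ with $f$ holomorphic at $w=\infty$. For small $u>0$, define
\[
\cI_h(\theta)=\pm\frac{\Gamma(c)\,u^{1-c}}{2\pi\mathrm{i}}\sum_{l=0}^{\rho-1}e^{2\pi\mathrm{i}lc}\int_{\cH_l}e^{u\tilde x}\,\theta .
\]

\begin{lma}\label{lma:I}
The function $\cI_h(\theta)$ extends holomorphically to $u=0$, with Taylor series
\begin{equation}\label{eq:I}
\cI_h(\theta)=\sum_{\ell\in\bZ}u^{-\ell}\frac{\Gamma(c)}{\Gamma(c-\ell)}\,[w^{\rho(\ell+1)-|h|}]\big(e^{ux^\pm(w)}f(w)\big).
\end{equation}
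Each Taylor coefficient is a polynomial in $\bp$ and finitely many coefficients of $x^\pm$ and $f$.
\end{lma}

\begin{proof}
Substitute $w=u^{-1/\rho}v$, and fix the paths in the region $|v|\ge1$. Since $x^\pm$ has degree less than $\rho$, the function $e^{ux^\pm}f$ is holomorphic in $u^{1/\rho}$ near $0$, and its growth is dominated by the decay of $e^{v^\rho}$. So we may expand and integrate term by term. The sum over $l$ keeps the powers $w^j$ with $j\equiv-|h|\pmod\rho$, and Hankel's formula for $1/\Gamma$ gives \eqref{eq:I}.

Consider the term of \eqref{eq:I} that uses $(ux^\pm)^n$ and the monomial $w^{-j}$ of $f$. It is divisible by $u^{n-\ell}$. It vanishes unless $n(\rho-1)-j\ge\rho\ell$, that is, unless $\rho(n-\ell)\ge n+j$. So no negative power of $u$ occurs, and only finitely many terms contribute to each power.
\end{proof}

\begin{defn}
Let $\cI=\cI_{h_1}\otimes\dots\otimes\cI_{h_k}$, with variables $u_1,\dots,u_k$. The B-model potentials are $W_{g,k}=\cI(\omega_{g,k})$ for $2g-2+k>0$, and
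\[
W_{0,1}=\frac{\cI(dy)}{u_1},\qquad W_{0,2}=\frac{\cI\big((\nabla_1+\nabla_2)B\big)}{u_1+u_2}.
\]
\end{defn}

\section{Mirror Symmetry}

\subsection{Identification at the weights of disks}
Let $\omega=f\prod dy_i$ be the form to which $\cI$ is applied in the definition of $W_{g,k}$. In this subsection and the next, both $F_{g,k}$ and $W_{g,k}$ are understood to be multiplied by $\sum u_i$ in the two unstable cases. Thus $W_{g,k}=\cI(\omega)$.

Substitute \eqref{eq:xpm} in the explicit formula for $\omega$. The series $1/\partial_yx=\pm\rho^{-1}w^{-\rho}(1+O(w^{-1}))$ has polynomial coefficients, and
\[
b(y_i-y_j)=\frac{w_iw_j}{(w_i-w_j)^2}\ \text{ if }h_ih_j>0,\qquad
b(y_i-y_j)=\sum_{a>0}\frac{aQ^a}{(w_iw_j)^a}\ \text{ if }h_ih_j<0 .
\]
By Lemma \ref{lma:I}, the Taylor coefficients of $W_{g,k}$ are therefore polynomials in $\bp,\bt,Q,s$, like those of $F_{g,k}$. To compare them we may \emph{fix $\bp\neq0$ and treat $\bt,Q,s$ as formal variables}. We do so, and we work with one monomial in $\bt,Q,s$ at a time.

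The series $x^\pm$ vanish at $\bt=Q=s=0$. By Lemma \ref{lma:diag}, each coefficient of $f$ then lies in $\cR_1\otimes\dots\otimes\cR_k$, where
\[
\cR_i=\bC\big[w_i,\,w_i^{-1},\,(\rho_iw_i^{\rho_i}\mp\bp)^{-1}\big].
\]
For such functions the series \eqref{eq:I} converges locally uniformly away from the poles of $\Gamma(c)$ and $u=0$. So each coefficient of $W_{g,k}$ is a meromorphic function of the $u_i$.

Each coefficient of $F_{g,k}$ is a finite sum of products of vertex terms. It is a rational function whose denominator is a product of factors $z_i$, factors $z_i+\bp/a$ with $ah_i>0$, and factors $z_i+z_j$ with $h_ih_j>0$. None of these vanishes at the points of the next proposition.

\begin{prop}\label{prop:lattice}
Let $a_i\in\bZ_{\ne0}$ satisfy $h(a_i)=h_i$. At $u_i=a_i/\bp$,
\begin{equation}\label{eq:lattice}
F_{g,k}\prod_i\kappa(a_i)=\frac1{(2\pi\mathrm{i})^k}\oint\cdots\oint e^{\sum u_i\tilde x_i}\,\omega=W_{g,k}\prod_i\kappa(a_i).
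\end{equation}
The contours are circles on which $|w_i|$ is large, oriented counterclockwise in $Y_i$.
\end{prop}

\begin{proof}
At $u=a/\bp$ the number $c=\lfloor|a|/\rho\rfloor+1$ is an integer, $\kappa(a)=u^{c-1}/\Gamma(c)$, and $e^{u\tilde x}=w^{-|a|}e^{u(w^\rho+x^\pm)}$ is single valued. Expanding $e^{uw^\rho}$ and comparing with \eqref{eq:I} gives the second equality.

For the first, \eqref{eq:disk} gives $\kappa(a_i)\gamma_i=|a_i|\cdot(\pm\sD_{a_i})$. So inserting $\kappa(a_i)\gamma_i$ in a vertex is the same as applying $\alpha_{-a_i}$ to $\langle V_+^0|$ or $|V^0_-\rangle$. This includes the terms \eqref{eq:unstable}. By Theorem \ref{thm:rel}, Proposition \ref{prop:loc} and \eqref{eq:conj}, for every subset $I$,
\[
[\eta_I]Z^{\coh}\prod_{i\in I}\kappa(a_i)
=\Big[\prod_{i\in I}w_i^{|a_i|}\Big]
\langle R_+^0|\prod_{\substack{i\in I\\h_i>0}}\cE(\hbar u_i,Y_i)\ \sB\prod_{\substack{i\in I\\h_i<0}}\cE(\hbar u_i,Y_i)\ Q^{\sH}|R_-^0\rangle .
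\]
Here we moved $Q^{\sH}$ to the right, which changes $[Y_i^{a_i}]$ into $Q^{a_i}[Y_i^{a_i}]=[w_i^{|a_i|}]$ for $h_i<0$.

Set $P=s/\hbar$. By Proposition \ref{prop:primary}, every factor is an exponential of a linear expression in the $\alpha_a$, so the matrix element is a product of pairwise contractions. Those which involve no $\cE$ give $Z^{\coh}|_{\eta=0}$. The contraction of $\cE(\hbar u_i,Y_i)$ with a factor $\cE(\hbar u_j,Y_j)$ to its right is
\[
\exp\sum_{a>0}\frac{\varsigma(a\hbar u_i)\varsigma(a\hbar u_j)}{a}\Big(\frac{Y_j}{Y_i}\Big)^a=e^{\Delta_{ij}},
\]
expanded in the region $|Y_i|>|Y_j|$. The contractions of $\cE(\hbar u_i,Y_i)$ with $\langle R^0_+|$ and $Q^\sH|R_-^0\rangle$ give $\exp(\hbar^{-1}\sS_iW(Y_i))$. Its contraction with $\sB$ is
\[
\exp\Big(\hbar^{-1}\sS_i\sum_{a>0}s_aY_i^{-a}\Big)\ \text{ if }h_i>0,\qquad
\exp\Big(-\hbar^{-1}\sS_i\sum_{a>0}s_{-a}Y_i^{a}\Big)\ \text{ if }h_i<0 .
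\]
Up to constants, these two sums are the expansions of the one function $\Phi$ at $\infty$ and at $0$. This is why a single curve governs both hemispheres. Altogether, the matrix element divided by $Z^{\coh}|_{\eta=0}$ equals
\[
\prod_{i\in I}\frac{\exp\big(\hbar^{-1}\sS_i(w_i^{\rho_i}+x^\pm(w_i))\big)}{\varsigma(\hbar u_i)}\prod_{\{i,j\}\subset I}e^{\Delta_{ij}} .
\]

Taking the logarithm of $Z^{\coh}$ replaces the last product by the sum over connected graphs in \eqref{eq:Theta}. The operator $\hbar^{-1}\sS_i-u_i$ annihilates constants and $y_i$. Hence the coefficient of $\hbar^{2g-2+k}\eta_1\cdots\eta_k$ in $\log Z^{\coh}$, multiplied by $\prod\kappa(a_i)$, is
\[
\frac1{(2\pi\mathrm{i})^k}\oint\cdots\oint e^{\sum u_i\tilde x_i}\,\Theta_{g,k},
\]
over disjoint circles nested in the order of the operators. Integration by parts gives $\oint e^{u\tilde x}\nabla\theta=u\oint e^{u\tilde x}\theta$. By \eqref{eq:swap} we may therefore replace $\Theta_{g,k}$ by $\omega$ in the stable cases. In the unstable cases we may replace $(\sum u_i)\Theta_{g,k}$ by $\omega$.
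\end{proof}

\subsection{Interpolation}
We do not yet know that the coefficients of $W_{g,k}$ are rational. The next lemma shows that only one transcendental function can occur in each variable, and that the points of Proposition \ref{prop:lattice} detect it. Let $\cI_h^0(f)$ denote the right side of \eqref{eq:I} with $x^\pm=0$.

\begin{lma}\label{lma:G}
Let $\cR=\bC[w,w^{-1},(\rho w^\rho\mp\bp)^{-1}]$ and
\[
G_h(u)=\sum_{j\ge0}\frac{(c-|h|/\rho)^j}{c(c+1)\cdots(c+j-1)}.
\]
\begin{enumerate}
\item We have $\cI^0_h(\cR)\subset\bC(u)+\bC(u)\,G_h$.
\item The functions $u^j$ and $u^jG_h$, for $j\ge0$, are linearly independent on the set $\{a/\bp:h(a)=h\}$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Only the component of $f$ of the form $w^{-|h|}f_1(w^\rho)$ contributes. The functional equation of $\Gamma$ gives
\[
\cI_h^0\big(w\,\phi'\big)=-u\,\cI_h^0\big((\rho w^\rho\mp\bp)\phi\big),\qquad\phi\in\cR .
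\]
If $\phi$ has a pole of order $j\ge1$ at $\rho w^\rho=\pm\bp$, then $w\phi'$ has a pole of order exactly $j+1$. So the relation reduces us to functions with at most a simple pole. Such a function is a Laurent polynomial plus a multiple of $w^{\rho-|h|}/(1\mp\bp/\rho w^\rho)$. The transform of a Laurent polynomial is rational, and the transform of the last function is $G_h$.

(2) On the given set $c$ takes all large integer values. The $j$-th term of $G_h$ lies between $(1-1/c)^j\Pi_j$ and $\Pi_j$, where $\Pi_j=\prod_{i<j}(1+i/c)^{-1}$. The lower bound is at least a positive constant for $j\le\sqrt c$. Also $\Pi_j\le1$, and $\Pi_{j+1}/\Pi_j\le(1+c^{-1/2})^{-1}$ for $j\ge\sqrt c$. Hence $G_h/\sqrt c$ stays between two positive constants as $c\to\infty$. No rational function of $c$ has this growth, and the claim follows.
\end{proof}

\begin{prop}\label{prop:equal}
We have $W_{g,k}=F_{g,k}$ when $\bq=\bq(\bt)$.
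\end{prop}

\begin{proof}
Take the coefficient of one monomial in $\bt,Q,s$. On the B-model side it is obtained by applying $\bigotimes\cI^0_{h_i}$ to an element of $\bC[u_1,\dots,u_k]\otimes\bigotimes\cR_i$. On the A-model side it is rational. By Lemma \ref{lma:G}(1), after clearing denominators the difference has the form
\[
\sum_{I\subset\{1,\dots,k\}}A_I(u_1,\dots,u_k)\prod_{i\in I}G_{h_i}(u_i)
\]
with polynomials $A_I$. By Proposition \ref{prop:lattice} it vanishes on the product of the sets $\{a/\bp:h(a)=h_i\}$. Products of linearly independent functions of separate variables are linearly independent. So Lemma \ref{lma:G}(2) gives $A_I=0$ for all $I$.
\end{proof}

\subsection{All genus open mirror symmetry}
Define the mirror map $\bt=\tau(\bq)$ by
\begin{equation}\label{eq:mirror}
t^{\pm(\rho-h)}=\frac{\rho}{h}\,[w^0]\Big(w^\rho+\sum_{0<j<\rho}q_{\pm j}w^j\Big)^{h/\rho},\qquad\rho=r_\pm,\quad0<h<\rho,
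\end{equation}
where the power is expanded at $w=\infty$. These are the usual flat coordinates on the space of Laurent polynomials \cite{MT}. Each $t^{\pm j}$ is $q_{\pm j}$ plus a polynomial in the $q_{\pm i}$ with $i>j$. So $\tau$ is a polynomial automorphism.

\begin{theorem}\label{thm:main}
Let $\bp\in\bC$, $Q\in\bC^*$ and $\bq\in\bC^{m+r-2}$, and let $\Phi$ be a rational function regular at $0$ and $\infty$. Put $\bt=\tau(\bq)$ and define $s$ by \eqref{eq:s}. Then
\[
W_{g,k}=F_{g,k}
\]
for all $g\ge0$, $k\ge1$ and all indices $h_1,\dots,h_k$. In particular, the series defining $F_{g,k}$ converges for large $|z_i|$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:equal} is an identity between Taylor coefficients which are polynomials in $\bp,\bt,Q,s$. So it holds for all values of these parameters, including $\bp=0$. It remains to show that $\tau(\bq(\bt))=\bt$.

Take $(g,k)=(0,1)$, $Q=s=0$, and the index $\pm h$ with $0<h<\rho$. By \eqref{eq:unstable}, the coefficient of $u$ in $uF_{0,1}$ is $(e_{\pm h},\bt)=t^{\pm(\rho-h)}$. In \eqref{eq:I} with $f=1$, the term with $(ux^\pm)^n$ vanishes unless $\ell\le n-1$. So the coefficient of $u$ in $uW_{0,1}$ is
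\[
\sum_{n}\frac{\Gamma(h/\rho)}{n!\,\Gamma(h/\rho-n+1)}[w^{\rho n-h}](x^\pm)^n=\frac\rho h\,[w^0]\,(w^\rho+x^\pm)^{h/\rho}.
\]
This is \eqref{eq:mirror}.
\end{proof}

\begin{remark}\label{rmk:LYZ}
Let $\Phi=0$, so that $F_{g,k}$ is the closed descendant potential. Set $z_i=\bp/\mu_i$ in each coefficient of $\bt$ and $Q$. By \eqref{eq:swap} and integration by parts, $e^{ux}\omega_{g,k}$ has no residue at the zeros of $dx$. So all circles in \eqref{eq:lattice} can be moved to $Y=0$. With $X=e^{-x/\bp}$ we obtain, for $2g-2+k>0$,
\[
\lla\ \rra^{\fix}_{g,\vec\mu}=\Res_{Y_1=0}\cdots\Res_{Y_k=0}\ \omega_{g,k}\prod_{i=1}^k\frac{X_i^{-\mu_i}}{\mu_i}.
\]
This is \cite[Theorem 1.1]{LYZ} in the stable range. The untwisted part of the background used there is restored by the string and divisor equations.
\end{remark}

In the non-equivariant limit, the open invariants are Taylor coefficients of $\omega_{g,k}$.

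\begin{coro}\label{cor:NS}
Let $\bp=0$ and $2g-2+k>0$. Choose a puncture for each variable, and use there the coordinate $\xi=\tilde x^{1/\rho}\sim w$. Then
\[
\omega_{g,k}=\sum_{\vec a,\vec h}\ \sum_{n,\vec\mu}\frac{s_{\mu_1}\cdots s_{\mu_n}}{n!}
\lla e_{h_1}\psi^{a_1},\dots,e_{h_k}\psi^{a_k}\rra^{\coh}_{g,\vec\mu}\ \prod_{i=1}^k\theta_{a_i,h_i}(\xi_i),
\]
where $a_i\ge0$, $h_i$ runs over the indices belonging to the chosen puncture, and
\[
\theta_{a,h}=\pm\frac{\Gamma(a+1+|h|/\rho)}{\Gamma(|h|/\rho)}\,\frac{d\xi}{\xi^{\rho a+|h|+1}} .
\]
\end{coro}

\begin{proof}
Every form which is holomorphic at the puncture is a unique series in the $\theta_{a,h}$. Since $\xi=w(1+O(w^{-1}))$, the paths $\cH_l$ can be deformed to the corresponding paths in the coordinate $\xi$. In this coordinate \eqref{eq:I} holds with $x^\pm=0$, and it gives $\cI_{h'}(\theta_{a,h})=\delta_{hh'}u^{a+1}$. Now apply Theorem \ref{thm:main}.
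\end{proof}

\begin{example}
Let $m=r=1$, and consider disks of degree $(d_+,d_-)=(2,1)$ with the insertion $e_1/(z-\psi)$. The trees with one, two and three vertices contribute
\[
\frac1{\bp^2z}-\frac4{\bp^2(2z+\bp)}+\frac1{\bp^2(z+\bp)}=\frac1{z(z+\bp)(2z+\bp)}.
\]
The first term is the fixed-locus invariant, and the other two cancel its pole at $\bp=0$. On the B-model side, \eqref{eq:I} gives $[Qs_1]W_{0,1}=u^3/c(c+1)$ with $c=1+\bp u$, which is the same function.
\end{example}

\subsection{Open mirror symmetry for the elliptic curve}
Let $E$ be an elliptic curve and let $L$ be an orbit of a circle of translations. Cutting $E$ along $L$ and collapsing the two boundary circles gives $(\bP^1,0,\infty)$. Let $R(\lambda,\nu)$ be the disconnected non-equivariant relative series of this triple, with insertions $\gamma_i=\mathrm{pt}/(z_i-\psi)$ and the same weights as before.

We define the open partition function $Z_E$ by \eqref{eq:Zrel}, with $R_+(\nu\cup\lambda^+)R_-(\nu\cup\lambda^-)$ replaced by $R(\nu\cup\lambda^-,\nu\cup\lambda^+)$. Put
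\[
F^E_{g,k}=[\hbar^{2g-2+k}\eta_1\cdots\eta_k]\log Z_E\big|_{P=s/\hbar}.
\]

\begin{theorem}\label{thm:elliptic}
Let $0<|Q|<1$. Let $x$ be a nonconstant meromorphic function on $\bC^*/Q^{\bZ}$ with simple critical points. Assume that $x$ has no pole or critical point on the cycle $A=\{|Y|=1\}$, and that $\oint_Ax\,dy=0$. Put
\[
s_\mu=\sum_{|Q|<|\beta|<1}\Res_{Y=\beta}Y^\mu x\,dy .
\]
Let $\omega_{g,k}$ be the CEO invariants of $(x,\log Y)$ with the $A$-normalized kernel. Then, for $k\ge1$ and $2g-2+k>0$,
\[
F^E_{g,k}=\frac1{(2\pi\mathrm{i})^k}\oint_A\cdots\oint_Ae^{\sum x_i/z_i}\,\omega_{g,k}
\]
as power series in the $u_i$. Each coefficient on the left is an absolutely convergent sum.
\end{theorem}

\begin{proof}
By \cite[Section 3]{OPa}, $[\eta_I]R(\lambda,\nu)=\langle\lambda|\prod_{i\in I}[Y_i^0]\cE(\hbar u_i,Y_i)|\nu\rangle$. Therefore
\[
[\eta_I]Z_E=\Big[\prod_{i\in I}Y_i^0\Big]\tr\Big(Q^{\sH}\prod_{i\in I}\cE(\hbar u_i,Y_i)\ \sB\Big).
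\]
Wick's theorem holds for the normalized trace $\tr(Q^\sH\,\cdot\,)/\tr Q^\sH$. The expectation of $\alpha_a\alpha_{-a}$ is $a/(1-Q^a)$ for every $a\neq0$.

For $|Q|<|Y_2/Y_1|<1$, the $A$-normalized kernel is
\[
b(y_1-y_2)=\sum_{j\in\bZ}\frac{Q^jY_1Y_2}{(Y_1-Q^jY_2)^2}=\sum_{a\neq0}\frac{a}{1-Q^a}\Big(\frac{Y_2}{Y_1}\Big)^a .
\]
So two operators $\cE$ contract to $e^{\Delta_{ij}}$. The self-contraction of $\cE(\hbar u_i,Y_i)$ accounts for the terms $j\ne0$ in $\Delta_{ii}$. Together with the prefactor $1/\varsigma(\hbar u_i)$ it gives $e^{\Delta_{ii}/2}/\hbar u_i$.

The residue theorem on the annulus $|Q|\le|Y|\le1$ shows that
\[
x=\sum_{a\neq0}\frac{s_aY^{-a}}{1-Q^a}
\]
near $A$. So the contraction of $\cE(\hbar u_i,Y_i)$ with $\sB$ is $\exp(\hbar^{-1}\sS_ix_i)$. The self-contraction of $\sB$ does not involve the $\eta_i$.

Taking the logarithm, we find that $F^E_{g,k}$ is the constant term in the $Y_i$ of $e^{\sum u_ix_i}\Theta_{g,k}/\prod dy_i$. Each coefficient in the $u_i$ is a polynomial in $x$, $b$ and their derivatives. The expansions of these in $Y_i$, $Q$ and $s$ converge absolutely on nested circles close to $A$. Hence the constant term is an absolutely convergent sum, equal to the normalized integral over those circles. Integration by parts and Theorem \ref{thm:swap} replace $\Theta_{g,k}$ by $\omega_{g,k}$. This form is holomorphic near $A^k$, so all the circles can be moved to $A$.
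\end{proof}

\end{document}
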